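\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}

\title[Hecke eigenvalues and Kloosterman sums]{Hecke eigenvalues and Kloosterman sums\\ at products of two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a primitive Hecke--Maass cusp form with trivial nebentypus. Xi proved that $\lambda_f(n)\pm\Kl(1,n)$ takes each sign for $\gg X/\log X$ squarefree $n\in[X,2X]$ with at most $100$ prime factors. We replace $100$ by $2$. For every real $\eta$ and every $k\ge2$, the difference $\lambda_f(n)-\eta\Kl(1,n)$ takes each sign on an explicit positive proportion of the products of $k$ distinct primes. We also show that all four sign patterns of $(\lambda_f(n),\Kl(1,n))$ occur infinitely often on products of three primes. Both results hold for cubic exponential sums, a case left open by Xi.
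\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $a\ne0$. Write $e(x)=e^{2\pi ix}$ and consider the real numbers
\[
\Kl(a,n)=\frac1{\sqrt n}\sum_{\substack{u\bmod n\\(u,n)=1}}e\Big(\frac{au+\bar u}n\Big),\qquad
B(a,n)=\frac1{\sqrt n}\sum_{u\bmod n}e\Big(\frac{u^3+au}n\Big).
\]
Let $f$ be a primitive Hecke--Maass cusp form of any level with trivial nebentypus. Its normalized Hecke eigenvalues $\lambda_f(n)$ are real and multiplicative. Katz \cite{Ka80} asked whether the numbers $\Kl(a,p)$, for $p$ prime, can be the Hecke eigenvalues of a Maass form. This is open.

\subsection{Previous results}
Xi \cite[Theorems 1.1 and 1.2]{Xi} proved that for every real $\eta$, each of the inequalities
\begin{equation}\label{eq:xi}
\lambda_f(n)>\eta\,\Kl(1,n),\qquad \lambda_f(n)<\eta\,\Kl(1,n)
\end{equation}
holds for $\gg_{f,\eta}X/\log X$ squarefree $n\in[X,2X]$ with at most $r(\eta)$ prime factors. He obtained $r(\pm1)=100$, $r(\pm2018)=41$ and $r(\pm1/2018)=25$. He also recorded a question of Katz about $B(a,n)$, and noted that the analogues of his theorems for these sums seemed beyond his method.

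Y.~Zhang \cite{Zh} proved that, for $k\ge2$ and any multiplicative function $g$, one has $\Kl(a,n)\ne g(n)$ for almost all products $n$ of $k$ distinct primes. He also studied cubic sums. His proof is Galois-theoretic and gives no information on the sign of the difference. For the inequalities \eqref{eq:xi}, Xi's theorem is the best result I know of; see also the recent account in \cite{LZ}.

The limiting case $\eta=\infty$ concerns the sign of $\Kl(1,n)$. Fouvry and Michel \cite{FM} found $\gg X/\log X$ moduli of each sign with at most $23$ prime factors. After a series of improvements, Xiao and Li \cite{XL} reached four prime factors, and a preprint of Liu \cite{Liu} announces three. The preprint \cite{Osc} concerns oscillations at semiprime moduli. (I have not been able to consult the full texts of \cite{Liu,Osc}.) Li and Zhong \cite{LZ} obtain both signs, with boundedly many prime factors, at moduli where given holomorphic Hecke eigenvalues are small.

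\subsection{New results}
Throughout, $K(n)$ denotes either $\Kl(a,n)$ or $B(a,n)$. Let $\cS_k(X)$ be the set of squarefree $n\in(X,2X]$ with exactly $k$ prime factors. By Landau's theorem,
\begin{equation}\label{eq:landau}
\#\cS_k(X)\sim\frac{X(\log\log X)^{k-1}}{(k-1)!\,\log X}.
\end{equation}
Put $\kappa=4$ if $f$ is dihedral, and $\kappa=2$ otherwise. In particular $\kappa=2$ in level $1$.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $H\ge1$ and $\sigma\in\{\pm1\}$. Then
\[
\liminf_{X\to\infty}\frac{\#\{n\in\cS_k(X):\ \sigma\lambda_f(n)>H|K(n)|\}}{\#\cS_k(X)}\ \ge\ \frac1{4H\kappa^k}.
\]
For $k=2$ and fixed $0<\alpha<\beta<1/2$, the same bound holds when $\cS_2(X)$ is replaced by the set of $n\in\cS_2(X)$ whose smaller prime factor lies in $(X^\alpha,X^\beta]$.
\end{theorem}

Taking $H=\max(1,|\eta|)$, we see that \emph{Xi's theorem holds with $r(\eta)=2$ for every real $\eta$}. The count improves from $X/\log X$ to $X\log\log X/\log X$, which is the correct order of magnitude. For $\eta=\pm1$ and non-dihedral $f$, each inequality in \eqref{eq:xi} holds for a proportion at least $1/16-o(1)$ of all products of two primes.

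We do not obtain $r(\pm1)=1$, which would answer Katz's question for $a=1$ in the negative. (For $|\eta|\le1/10$ primes do suffice, by Weil's bound and Lemma~\ref{lem:thick} below.)

The proportion in Theorem~\ref{thm:main} decreases as $|\eta|$ grows. With one more prime factor we can prescribe the two signs separately.

\begin{theorem}\label{thm:signs}
Let $k\ge3$. There is $C=C(f,a,k)$ such that, for all $\sigma,\sigma'\in\{\pm1\}$ and all large $X$,
\[
\#\{n\in\cS_k(X):\ \sigma\lambda_f(n)>0,\ \sigma'K(n)>0\}\ge X(\log X)^{-C}.
\]
\end{theorem}

The count here is smaller than in Theorem~\ref{thm:main}, but the same integers serve for all $\eta$ of a given sign. Theorem~\ref{thm:signs} follows from a statement about $K$ alone. Call a set $\cA$ of primes \emph{thick} if there is $\delta>0$ such that, for all large $y$, $\cA$ contains a proportion at least $\delta$ of the primes in $(y,5y/4]$.

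\begin{theorem}\label{thm:thick}
Let $\cA,\cB$ be thick sets of primes, and let $m\ge1$ be squarefree and coprime to $6a$. There is $C$ such that, for all large $X$, $K(n)$ takes each sign for at least $X(\log X)^{-C}$ squarefree integers
\[
n=m\ell pp'\in(X,2X],\qquad \ell\in\cB,\quad p,p'\in\cA.
\]
\end{theorem}

In view of \cite{Liu}, I do not claim the number three as new for the sign of $\Kl(1,n)$ with unrestricted prime factors. What Theorem~\ref{thm:thick} adds is that the primes may come from arbitrary thick sets, and that cubic sums are covered.

\subsection{Method}
Neither proof uses sieve weights or the Kuznetsov formula. The sum $K(n)$ is a product of bounded local factors, so it is small as soon as one factor is small. Small values at products of two primes go back to Michel \cite{Mi}. The factor at a prime $q\mid n$ depends only on $n/q$ modulo $q$. We use the large sieve, as in the Barban--Davenport--Halberstam theorem, to show that the factors at all but the largest prime are asymptotically \emph{independent} of $\lambda_f(n)$. Hence $\lambda_f(n)$ often dominates $K(n)$, with either sign. This gives Theorem~\ref{thm:main}.

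For Theorem~\ref{thm:thick} we construct families of moduli in which the local factors at large primes occur in equal pairs. The simplest example is that, for primes $3<p_0<p_1<p_2<p_3$ in arithmetic progression,
\begin{equation}\label{eq:example}
\Kl(1,3p_0p_1)\,\Kl(1,3p_1p_2)\,\Kl(1,3p_2p_3)\,\Kl(1,p_0p_3)<0.
\end{equation}
The Green--Tao theorem supplies the progressions. Products over cycles of moduli also appear, for an algebraic purpose, in \cite{Zh}.

Implied constants may depend on all fixed data.

\section{The local factors}

For a prime $p$ and $x\in\F_p^\times$, define
\[
t_p(x)=\frac1{\sqrt p}\sum_{u\in\F_p^\times}e\Big(\frac{\bar x(au+\bar u)}p\Big)
\quad\text{or}\quad
t_p(x)=\frac1{\sqrt p}\sum_{u\in\F_p}e\Big(\frac{\bar x(u^3+au)}p\Big),
\]
according as $K$ is the Kloosterman sum or the cubic sum. For squarefree $n$, the Chinese remainder theorem gives
\begin{equation}\label{eq:twist}
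K(n)=\prod_{p\mid n}t_p(n/p).
\end{equation}

\begin{lemma}\label{lem:local}
The number $t_p(x)$ is real, and $t_p(-x)=t_p(x)$. If $p\nmid6a$, then $0<|t_p(x)|\le2$.
\end{lemma}

\begin{proof}
The substitution $u\mapsto-u$ gives $t_p(x)=t_p(-x)=\overline{t_p(x)}$. The upper bound is Weil's.

A sum $\sum_{j\bmod p}c_je(j/p)$ with integer coefficients vanishes only if all the $c_j$ are equal. For the Kloosterman sum this is impossible, since $\sum c_j=p-1$. For the cubic sum it would mean that $u^3+au$ permutes $\F_p$. But the nondegenerate conic $u^2+uv+v^2=-a$ has at least $p-1\ge4$ affine points, and at most two of them have $u=v$. Any other point satisfies $u^3+au=v^3+av$ with $u\ne v$.
\end{proof}

Let $\mu$ be the Sato--Tate measure $\frac1{2\pi}\sqrt{4-z^2}\,dz$ on $[-2,2]$. It has mean $0$ and variance $1$. Its orthonormal polynomials are $U_j(z/2)$, where $U_j$ is the Chebyshev polynomial of the second kind.

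We use Katz's vertical Sato--Tate law in the following standard form. Let $\tau(y)$ be either $\Kl(y,p)$ or
\[
\tau_b(y)=\frac1{\sqrt p}\sum_{u\in\F_p}e\Big(\frac{bu^3+yu}p\Big),\qquad b\in\F_p^\times.
\]
(Changing $b$ amounts to changing the additive character and rescaling $y$.) For $p>7$, the function $-\tau$ is the trace function of a lisse sheaf on $\mathbf G_m$ of rank $2$, weight $0$ and bounded conductor, whose geometric and arithmetic monodromy groups are $\mathrm{SL}_2$. See \cite[Theorem 11.1]{Ka88} and \cite[Theorem 19, Corollary 20]{Ka87}; both results are recalled in \cite{KS}. For $j\ge1$, the $j$th symmetric power is therefore geometrically irreducible of rank at least $2$. Deligne's theorem \cite{De} then gives
\begin{equation}\label{eq:katz}
\sum_{y\in\F_p^\times}\chi(y)\,U_j(\tau(y)/2)\ll_j\sqrt p\qquad(j\ge1),
\end{equation}
uniformly in $b$ and in the multiplicative character $\chi$.

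\begin{lemma}\label{lem:ST}
For each $p$, let $C_p$ be either $\F_p^\times$ or a coset of the subgroup of squares. As $p\to\infty$, the distribution of $t_p(x)$ for $x\in C_p$ converges weakly to $\mu$.
\end{lemma}

\begin{proof}
For $x,s\in\F_p^\times$, a change of variable shows that $t_p(xs^6)$ equals $\Kl(a\bar x^2\bar s^{12},p)$ in the first case and $\tau_{\bar x}(a\bar x\bar s^4)$ in the second. For any function $F$ on $\F_p^\times$ and any $c\in\F_p^\times$,
\[
\sum_{s\in\F_p^\times}F(c\bar s^{\nu})=\sum_{\chi^\nu=1}\bar\chi(c)\sum_{y\in\F_p^\times}\chi(y)F(y).
\]
Hence \eqref{eq:katz} gives $\sum_sU_j(t_p(xs^6)/2)\ll_j\sqrt p$ for $j\ge1$, uniformly in $x$. Now average over $x\in C_p$. Multiplication by $s^6$ permutes $C_p$, so the mean of $U_j(t_p(x)/2)$ over $C_p$ is $O_j(p^{-1/2})$. The lemma follows because polynomials are dense in $C([-2,2])$.
\end{proof}

\section{Hecke eigenvalues at primes}

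Write $\lambda=\lambda_f$. For a real function $h$ on the primes, put
\[
M(h)=\lim_{x\to\infty}\frac1{\pi(x)}\sum_{p\le x}h(p)
\]
when the limit exists.

\begin{lemma}\label{lem:moments}
We have $M(\lambda)=0$ and $M(\lambda^2)=1$. There is a function $h_4$ with $h_4(p)\ge\lambda(p)^4$ for all $p$ and $M(h_4)=\kappa$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a self-dual unitary cuspidal representation of $\mathrm{GL}_2$ or $\mathrm{GL}_3$ over $\mathbf Q$. The prime number theorems for $L(s,\Pi)$ and $L(s,\Pi\times\Pi)$ state that $M(\lambda_\Pi)=0$ and $M(\lambda_\Pi^2)=1$; see \cite[Theorem 5.13]{IK} and \cite{WY}. This gives the first assertion.

If $f$ is not dihedral, its symmetric square is cuspidal \cite{GJ}, with coefficient $\lambda(p)^2-1$ at unramified primes. So $\lambda^4=(\lambda^2-1)^2+2\lambda^2-1$ has mean $2$, and we take $h_4=\lambda^4$. If $f$ is dihedral, it is induced from a unitary Hecke character of a quadratic field. Then $|\lambda(p)|\le2$, and we take $h_4=4\lambda^2$.
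\end{proof}

We detect positive values with the polynomial
\[
\rho(s)=\tfrac14(2s+3s^2-s^4)=\tfrac14s(1+s)^2(2-s).
\]
It satisfies $\rho(s)\le0$ for $s\le0$. Moreover $s-\rho(s)=\frac14s(s-1)^2(s+2)$, and $4\rho(s)\le1+4s^2-s^4\le5$. Writing $s_+=\max(s,0)$, we conclude that
\begin{equation}\label{eq:rho}
\rho(s)\le\min(s_+,5/4)\qquad\text{for all real }s.
\end{equation}

\begin{lemma}\label{lem:thick}
For $\sigma=\pm1$, the set of primes with $\sigma\lambda(p)>1/5$ is thick.
\end{lemma}

\begin{proof}
By subtraction, the means in Lemma~\ref{lem:moments} also hold over the primes in $(y,5y/4]$ as $y\to\infty$. Since $\kappa\le4$, the average of $\rho(\sigma\lambda(p)/2)$ over these primes is at least $\frac14(\frac34-\frac4{16})-o(1)=\frac18-o(1)$. By \eqref{eq:rho}, $\rho(s)\le\frac1{10}+\frac54\mathbf 1_{s>1/10}$. So the proportion of these primes with $\sigma\lambda(p)>1/5$ is at least $\frac1{50}-o(1)$.
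\end{proof}

\section{Independence}\label{sec:indep}

Fix $k\ge2$ and put $L=\log X$. We treat the two parts of Theorem~\ref{thm:main} together.
\begin{itemize}
\item[(A)] For the first part, $\cQ$ is the set of primes in $(L^{10},X^{1/\log L}]$, and $V=(\log L)^{k-1}$.
\item[(B)] For the second part, $k=2$, $\cQ$ is the set of primes in $(X^\alpha,X^\beta]$, and $V=\int_\alpha^\beta\frac{du}{u(1-u)}$.
\end{itemize}
Let $\Omega$ be the set of tuples of primes $(q_1,\dots,q_{k-1},p)$ such that the $q_i$ are distinct elements of $\cQ$ and
\[
X<n\le2X,\qquad\text{where }\ m=q_1\cdots q_{k-1},\quad n=mp.
\]
In both cases, for large $X$,
\begin{equation}\label{eq:sizes}
q_i>L^{10},\qquad m\le X^{1/2}L^{-10},\qquad p>X^{1/2}.
\end{equation}
So $n\in\cS_k(X)$, and each $n$ that occurs comes from exactly $(k-1)!$ tuples. We write $\E_\Omega$ for the average over $\Omega$.

\begin{lemma}\label{lem:mean}
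Let $h,h'$ be real functions on the primes such that $M(h)$ and $M(h')$ exist and $\sum_{p\le x}|h(p)|\ll\pi(x)$. Then
\[
\sum_\Omega h(q_1)\cdots h(q_{k-1})h'(p)=\big(M(h)^{k-1}M(h')+o(1)\big)\frac{VX}L.
\]
\end{lemma}

\begin{proof}
Uniformly in $m\le X^{1/2}$,
\[
\sum_{X/m<p\le2X/m}h'(p)=(M(h')+o(1))\frac X{m\log(X/m)}.
\]

In case (A), $\log(X/m)\sim L$ uniformly. Partial summation gives
\[
\sum_{q\in\cQ}\frac{h(q)}q=(M(h)+o(1))\log L,\qquad\sum_{q\in\cQ}\frac{|h(q)|}q\ll\log L.
\]
Raise the first sum to the power $k-1$. Since $h(q)/q\ll1$, the tuples with a repeated entry contribute $O((\log L)^{k-2})$. The result follows.

In case (B), partial summation gives
\[
\sum_{q\in\cQ}\frac{h(q)}{q\log(X/q)}=(M(h)+o(1))\frac VL,
\]
and the same sum with $|h(q)|$ is $O(1/L)$. Again the result follows.
\end{proof}

In particular $\#\Omega\sim VX/L$. In case (A), \eqref{eq:landau} shows that all but a proportion $o(1)$ of $\cS_k(X)$ comes from $\Omega$. In case (B), $\Omega$ is in bijection with the set in the second part of Theorem~\ref{thm:main}. \emph{It therefore suffices to prove the bound of Theorem~\ref{thm:main} for the proportion of tuples in $\Omega$.}

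\begin{lemma}\label{lem:LS}
Let $T,R\ge2$, and let $\mathcal D$ be a set of squarefree integers in $[R,T^{1/2}/R]$. For $d\in\mathcal D$ let $F_d=\prod_{q\mid d}F_{d,q}$, where for each prime $q\mid d$ the function $F_{d,q}$ is periodic modulo $q$, has mean zero, and is bounded by $1$ in absolute value. If $|v_r|\le1$, then
\[
\sum_{d\in\mathcal D}\Big|\sum_{T/d<r\le2T/d}v_rF_d(r)\Big|\ll TR^{-1/2}\log T,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Since each factor has mean zero, only reduced fractions occur in the Fourier expansion of $F_d$. Together with Parseval's identity, this gives
\[
F_d(r)=\sum_{\substack{c\bmod d\\(c,d)=1}}\gamma_{d,c}\,e(cr/d),\qquad\sum_c|\gamma_{d,c}|^2\le1.
\]
Consider the $d\in\mathcal D$ with $D\le d<2D$, and put $N=2T/D$. The large sieve inequality \cite[Theorem 7.11]{IK} states that
\[
\sum_{d\le2D}\ \sum_{\substack{c\bmod d\\(c,d)=1}}\Big|\sum_{r\le N}a_re(cr/d)\Big|^2\le(N+4D^2)\sum_{r\le N}|a_r|^2 .
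\]
By Cauchy's inequality in $(d,c)$, we obtain for every real $\theta$
\[
\sum_{\substack{d\in\mathcal D\\D\le d<2D}}\Big|\sum_{r\le N}v_re(r\theta)F_d(r)\Big|
\ll\big(D(N+D^2)N\big)^{1/2}\ll TD^{-1/2}+T^{1/2}D.
\]
The indicator function of the integers $r\in(T/d,2T/d]$ can be written as $\int_{-1/2}^{1/2}w_d(\theta)e(r\theta)\,d\theta$, with $|w_d(\theta)|\le\min(N,|\theta|^{-1})$. This majorant does not depend on $d$, and its integral is $O(\log T)$. So these $d$ contribute $\ll(TD^{-1/2}+T^{1/2}D)\log T$. Summing over $D=2^jR\le T^{1/2}/R$, $j\ge0$, proves the lemma.
\end{proof}

For a tuple in $\Omega$ put $z_i=t_{q_i}(n/q_i)$, for $1\le i<k$. By \eqref{eq:twist} and Lemma~\ref{lem:local}, for large $X$ we have $z_i\in[-2,2]$ and
\begin{equation}\label{eq:weil}
|K(n)|\le2|z_1\cdots z_{k-1}|.
\end{equation}

\begin{proposition}\label{prop:indep}
Fix continuous functions $\psi_1,\dots,\psi_{k-1}:[-2,2]\to[0,1]$. Uniformly over all functions $u,v$ on the integers with $|u|,|v|\le1$,
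\[
\E_\Omega\Big[u(m)v(p)\prod_{i<k}\psi_i(z_i)\Big]=\E_\Omega\big[u(m)v(p)\big]\prod_{i<k}\int\psi_i\,d\mu+o(1).
\]
\end{proposition}

\begin{proof}
For $q\in\cQ$, let $\delta_{i,q}$ be the mean of $\psi_i(t_q(x))$ over $x\in\F_q^\times$. Define
\[
\phi_{i,q}(x)=\psi_i(t_q(x))-\delta_{i,q}\quad(x\in\F_q^\times),\qquad\phi_{i,q}(0)=0.
\]
Then $\phi_{i,q}$ has mean zero modulo $q$, and $|\phi_{i,q}|\le1$. Expand
\[
\prod_{i<k}\psi_i(z_i)=\sum_{J\subset\{1,\dots,k-1\}}\ \prod_{i\notin J}\delta_{i,q_i}\prod_{i\in J}\phi_{i,q_i}(pm/q_i).
\]
By Lemma~\ref{lem:ST}, $\delta_{i,q}=\int\psi_i\,d\mu+o(1)$ uniformly for $q\in\cQ$. So $J=\emptyset$ gives the main term.

Let $J\ne\emptyset$. Fix the primes $q_i$ with $i\notin J$, and call their product $w$. Fix also the relative order of the $q_i$ with $i\in J$. Then $d=\prod_{i\in J}q_i$ determines these primes, and $m=dw$. Apply Lemma~\ref{lem:LS} with
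\[
T=X/w,\qquad R=L^{10},\qquad v_r=v(r)\mathbf 1_{r\text{ prime}},\qquad F_{d,q_i}(r)=\phi_{i,q_i}(rm/q_i).
\]
The hypotheses hold because $m/q_i$ is invertible modulo $q_i$, and because \eqref{eq:sizes} gives $R\le d\le X^{1/2}/(Rw)\le T^{1/2}/R$. The remaining factor $u(m)\prod_{i\notin J}\delta_{i,q_i}$ is independent of $p$ and bounded by $1$. Hence the sum over $d$ and $p$ is $O(Xw^{-1}L^{-4})$.

Since $\sum_{q\in\cQ}1/q\ll\log L$, summing over the choices we fixed gives $O(XL^{-4}(\log L)^k)$. This is $o(\#\Omega)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:moments} and \ref{lem:mean}, and the inequality $|\lambda|\le1+\lambda^2$, we have
\begin{equation}\label{eq:mom}
\E_\Omega\lambda(n)\to0,\qquad\E_\Omega\lambda(n)^2\to1,\qquad\limsup_{X\to\infty}\E_\Omega\lambda(n)^4\le\kappa^k.
\end{equation}
In the same way, $\E_\Omega\lambda(m)^2\to1$ and $\E_\Omega\lambda(p)^2\to1$. So the laws on $\Omega$ of the vectors
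\[
(\lambda(m),\lambda(p),z_1,\dots,z_{k-1})
\]
form a tight family.

Let $\theta_0$ be the lower limit of the proportion of tuples in $\Omega$ with $\sigma\lambda(n)>H|K(n)|$. Choose a sequence $X\to\infty$ along which this proportion tends to $\theta_0$ and the vectors converge in law, say to $(Y_1,Y_2,Z_1,\dots,Z_{k-1})$.

Apply Proposition~\ref{prop:indep} with $u(m)$ and $v(p)$ bounded continuous functions of $\lambda(m)$ and $\lambda(p)$. It shows that the $Z_i$ are independent, each with law $\mu$, and jointly independent of $(Y_1,Y_2)$.

Put $Y=\sigma Y_1Y_2$ and $A=\kappa^{k/2}$. Then $\sigma\lambda(n)$ converges in law to $Y$. The fourth moment bound in \eqref{eq:mom} makes $\lambda(n)$ and $\lambda(n)^2$ uniformly integrable. With Fatou's lemma we get $\E Y=0$, $\E Y^2=1$ and $\E Y^4\le A^2$. Therefore
\begin{equation}\label{eq:Erho}
\E\rho(Y/A)\ge\frac14\Big(\frac3{A^2}-\frac{A^2}{A^4}\Big)=\frac1{2A^2}.
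\end{equation}

Let $G(y)=\PP(|Z_1\cdots Z_{k-1}|<y)$, so that $G(y)=0$ for $y\le0$. By \eqref{eq:weil}, the open condition $\sigma\lambda(m)\lambda(p)>2H|z_1\cdots z_{k-1}|$ implies $\sigma\lambda(n)>H|K(n)|$. The portmanteau theorem and independence give
\begin{equation}\label{eq:port}
\theta_0\ge\PP\big(Y>2H|Z_1\cdots Z_{k-1}|\big)=\E\,G\Big(\frac Y{2H}\Big).
\end{equation}

We need two properties of $G$.

First, $G$ is concave on $[0,\infty)$. Indeed, $|Z_1|$ has a nonincreasing density, so its distribution function $G_1$ is concave there, and $G(y)=\E\,G_1(y/|Z_2\cdots Z_{k-1}|)$.

Second, $G(2A/3)\ge2/3$. If $k=2$, then $A\ge2$, and concavity gives $G(4/3)\ge\frac23G(2)=\frac23$. If $k\ge3$, then $A^2\ge8$, and Chebyshev's inequality gives $G(2A/3)\ge1-9/(4A^2)\ge23/32$.

Now let $s\ge0$ and $s'=\min(s,4/3)$. Then $3s'/(4H)\le1$. By monotonicity, concavity and \eqref{eq:rho},
\[
G\Big(\frac{As}{2H}\Big)\ge G\Big(\frac{3s'}{4H}\cdot\frac{2A}3\Big)\ge\frac{3s'}{4H}\cdot\frac23=\frac{s'}{2H}\ge\frac{\rho(s)}{2H}.
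\]
The inequality between the outer terms also holds for $s<0$, since then $\rho(s)\le0$. Taking $s=Y/A$ and using \eqref{eq:Erho} and \eqref{eq:port}, we obtain
\[
\theta_0\ge\frac1{2H}\cdot\frac1{2A^2}=\frac1{4H\kappa^k}.
\]
This proves both parts of Theorem~\ref{thm:main}.\qed

\section{Proofs of Theorems~\ref{thm:signs} and \ref{thm:thick}}

In this section $m$ is a fixed squarefree integer coprime to $6a$.

\begin{lemma}\label{lem:cycle}
Let $\ell,\ell'$ be distinct primes not dividing $6am$, with $\ell\equiv\ell'\pmod m$. Let $r$ be coprime to $m\ell\ell'$, and suppose that
\begin{equation}\label{eq:opp}
t_\ell(mr^2)\,t_{\ell'}(mr^2)<0.
\end{equation}
Let $P_j=P_0+j\Delta$, for $0\le j\le\ell\ell'$, be distinct primes, all larger than $6|a|m\ell\ell'$ and congruent to $r$ modulo $m\ell\ell'$. Then $K$ takes both signs on the squarefree integers
\[
n_i=m\ell P_{i\ell'}P_{(i+1)\ell'}\quad(0\le i<\ell),\qquad
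n_i'=m\ell'P_{i\ell}P_{(i+1)\ell}\quad(0\le i<\ell').
\]
\end{lemma}

\begin{proof}
Let $I$ be the set of $j\in[0,\ell\ell']$ divisible by $\ell$ or by $\ell'$. The two lists describe two paths from $P_0$ to $P_{\ell\ell'}$ that meet only at their ends. So each $P_j$ with $j\in I$ divides exactly two of the $\ell+\ell'$ moduli, and the other $P_j$ divide none.

If $P_j$ divides one of the moduli, its cofactor is $m\ell P_{j\pm\ell'}$ or $m\ell'P_{j\pm\ell}$. In either case the cofactor is congruent to $\pm m\ell\ell'\Delta$ modulo $P_j$. Since $t_{P_j}$ is even, the two local factors at $P_j$ are equal.

The local factor of every $K(n_i)$ at $\ell$ is $t_\ell(mr^2)$, and that of every $K(n_i')$ at $\ell'$ is $t_{\ell'}(mr^2)$. At a prime $q\mid m$, all the moduli have the local factor $t_q(\ell r^2m/q)$, because $\ell\equiv\ell'\pmod q$. Hence \eqref{eq:twist} gives
\[
\prod_{i=0}^{\ell-1}K(n_i)\prod_{i=0}^{\ell'-1}K(n_i')
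=t_\ell(mr^2)^{\ell}\,t_{\ell'}(mr^2)^{\ell'}
\prod_{q\mid m}t_q\Big(\frac{\ell r^2m}q\Big)^{\ell+\ell'}
\prod_{j\in I}t_{P_j}(m\ell\ell'\Delta)^2 .
\]
All factors are real and nonzero by Lemma~\ref{lem:local}. Since $\ell$ and $\ell'$ are odd, \eqref{eq:opp} shows that the right side is negative. The left side has an even number of factors, so both signs occur among them.
\end{proof}

The same pairing proves \eqref{eq:example}. If the common difference is $\Delta$, the product there equals $(-1/\sqrt3)^3\prod_jt_{p_j}(3\Delta)^2$.

We need the Green--Tao theorem in its counting form. To obtain only infinitely many moduli in Theorems~\ref{thm:signs} and \ref{thm:thick}, the qualitative statement \cite[Theorem 1.2]{GT} would suffice.

\begin{lemma}[Green--Tao]\label{lem:GT}
Fix an integer $S\ge3$ and $\delta>0$. For large $y$, every set $\mathcal P$ of at least $\delta y/\log y$ primes in $(y,5y/4]$ contains at least $y^2(\log y)^{-S-1}$ increasing arithmetic progressions of length $S$.
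\end{lemma}

\begin{proof}
We recall how this follows from \cite{GT}. Let $W=\prod_{p\le w}p$, where $w\to\infty$ sufficiently slowly; in particular $W\le\log\log y$. Some reduced class $b$ modulo $W$, with $0<b<W$, contains at least $\#\mathcal P/\varphi(W)$ elements of $\mathcal P$.

Put $\epsilon=1/(2^S(S+4)!)$, and choose a prime $N$ with $0.8y\le\epsilon NW\le0.9y$. The function
\[
F(x)=S^{-1}2^{-S-5}\,\frac{\varphi(W)}W(\log y)\,\mathbf 1_{Wx+b\in\mathcal P}
\]
is supported on $[\epsilon N,2\epsilon N]$. As a function on $\Z/N\Z$ it has mean $\gg_{S,\delta}1$. By \cite[Proposition 9.1]{GT}, with $Wx+b$ in place of $Wx+1$ as in \cite[\S11]{GT}, it is majorized by an $S$-pseudorandom measure. The relative Szemer\'edi theorem \cite[Theorem 3.5]{GT} then gives
\[
\sum_{x,d\bmod N}F(x)F(x+d)\cdots F(x+(S-1)d)\gg_{S,\delta}N^2 .
\]
Each term is at most $(\log y)^S$, and only $N$ terms have $d=0$. The support of $F$ lies in an interval of length less than $N/2$, so the other nonzero terms come from genuine progressions of integers. Thus $\mathcal P$ contains $\gg y^2W^{-2}(\log y)^{-S}$ increasing progressions.
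\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Let $\delta$ be as in the definition of thickness for $\cA$, and fix an integer $J$ with $2(2/3)^J<\delta/2$.

By Lemma~\ref{lem:ST}, for every large prime $\ell$, each sign of $t_\ell(mr^2)$ occurs for at most two thirds of the $r\in\F_\ell^\times$. Since $\cB$ is thick, the pigeonhole principle lets us fix a large integer $z$ and $J$ distinct such primes
\[
\ell_1,\dots,\ell_J\in\cB\cap(z,5z/4],
\]
all congruent to each other modulo $m$ and not dividing $6am$. Put $Q=m\ell_1\cdots\ell_J$ and $S=2z^2$, so that $S\ge\ell_i\ell_j+1$ for all $i,j$. None of these choices depends on $X$.

Call a reduced class $r$ modulo $Q$ \emph{bad} if the $J$ nonzero numbers $t_{\ell_j}(mr^2)$ all have the same sign. By the Chinese remainder theorem, the proportion of bad classes is at most $2(2/3)^J<\delta/2$.

Let $X$ be large and put $y=(X/(mz))^{1/2}$. By the prime number theorem for the fixed modulus $Q$, a proportion at most $\delta/2$ of the primes in $(y,5y/4]$ lie in bad classes. So there is a reduced class $r$, not bad, for which
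\[
\mathcal P=\{p\in\cA\cap(y,5y/4]:\ p\equiv r\pmod Q\}
\]
has $\gg y/\log y$ elements. Since $r$ is not bad, two of the $\ell_j$, say $\ell$ and $\ell'$, satisfy \eqref{eq:opp}.

By Lemma~\ref{lem:GT}, $\mathcal P$ contains at least $y^2(\log y)^{-S-1}$ increasing progressions of length $S$. Apply Lemma~\ref{lem:cycle} to the first $\ell\ell'+1$ terms of each. For either sign, this gives an integer $n$ of the required form at which $K$ has that sign. It satisfies
\[
X=mzy^2<n\le(5/4)^3mzy^2<2X.
\]
The two largest prime factors of $n$ are terms of the progression. Together with their positions, they determine it. So each $n$ arises from at most $S^2$ progressions. Since $y^2\asymp X$, the theorem follows with $C=S+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
By Lemma~\ref{lem:thick}, the sets $\cA=\{p:\lambda(p)>0\}$ and $\cB=\{p:\sigma\lambda(p)>0\}$ are thick. Let $m$ be a product of $k-3$ distinct primes of $\cA$ not dividing $6a$. Every integer $n=m\ell pp'$ supplied by Theorem~\ref{thm:thick} lies in $\cS_k(X)$, and satisfies $\sigma\lambda(n)>0$ by multiplicativity. At least $X(\log X)^{-C}$ of these integers have $\sigma'K(n)>0$.
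\end{proof}

\begin{thebibliography}{99}

\bibitem{De} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{FM} \'E.~Fouvry and Ph.~Michel, \emph{Sur le changement de signe des sommes de Kloosterman}, Ann. of Math. \textbf{165} (2007), 675--715.

\bibitem{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 471--542.

\bibitem{GT} B.~Green and T.~Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. \textbf{167} (2008), 481--547.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, AMS Colloquium Publications 53, 2004.

\bibitem{Ka80} N.~M.~Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79} (1980).

\bibitem{Ka87} N.~M.~Katz, \emph{On the monodromy groups attached to certain families of exponential sums}, Duke Math. J. \textbf{54} (1987), 41--56.

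\bibitem{Ka88} N.~M.~Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Annals of Mathematics Studies 116, Princeton, 1988.

\bibitem{KS} E.~Kowalski and W.~Sawin, \emph{Kloosterman paths and the shape of exponential sums}, Compos. Math. \textbf{152} (2016), 1489--1516.

\bibitem{LZ} H.~Li and M.~Zhong, \emph{Horizontal estimates for Kloosterman sums under Hecke eigenvalue constraints}, arXiv:2611.12500.

\bibitem{Liu} Liu, \emph{Sign changes of Kloosterman sums on moduli with at most three prime factors}, preprint, Hexagon:2611.00910v1 (2026), as cited in \cite{Osc}.

\bibitem{Mi} Ph.~Michel, \emph{Autour de la conjecture de Sato--Tate pour les sommes de Kloosterman. I}, Invent. Math. \textbf{121} (1995), 61--78.

\bibitem{Osc} \emph{Quantitative three-point oscillations of Kloosterman sums with semiprime moduli}, preprint, arXiv:2612.05087.

\bibitem{WY} J.~Wu and Y.~Ye, \emph{Hypothesis H and the prime number theorem for automorphic representations}, Funct. Approx. Comment. Math. \textbf{37} (2007), 461--471.

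\bibitem{Xi} P.~Xi, \emph{When Kloosterman sums meet Hecke eigenvalues}, Invent. Math. \textbf{220} (2020), 61--127; arXiv:1801.07658.

\bibitem{XL} Y.~Xiao and H.~Li, \emph{Selberg sieve weights and sign changes of Kloosterman sums. II. Square-free moduli with at most four prime factors}, arXiv:2609.24255.

\bibitem{Zh} Y.~Zhang, \emph{Distinction between hyper-Kloosterman sums and multiplicative functions}, arXiv:2510.10721.

\end{thebibliography}

\end{document}
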